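\documentclass[12pt]{article}
\usepackage{amsmath,amssymb,amsthm}
\usepackage{indentfirst}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{definition}
\newtheorem{example}[theorem]{Example}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\R}{\mathbb{R}}
\newcommand{\C}{\mathbb{C}}
\newcommand{\im}{\operatorname{Im}}
\newcommand{\re}{\operatorname{Re}}
\newcommand{\tr}{\operatorname{tr}}
\newcommand{\rank}{\operatorname{rank}}
\newcommand{\range}{\operatorname{range}}

\title{Polynomial solutions to Hirota bilinear equations and the absence of lumps in higher dimensions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{document}
\maketitle

\begin{abstract}
A lump is a nonsingular rational solution that decays in every spatial direction. Ma and Zhou determined the quadratic solutions to Hirota bilinear equations, and showed that they generate no lump of the KP equations in $N\ge3$ space dimensions. We remove the restriction on the degree by studying complex zeros. For an arbitrary Hirota equation in $N\ge 3$ space dimensions, a polynomial solution whose leading form is positive in space can exist only if the second-order part of the equation has rank at most two. For the KPI and KPII equations with $N\ge3$, no condition on the leading form is needed: there is no lump at all, and exponential polynomials give no localized solution either. In $(3+1)$-dimensions we find all rational solutions vanishing at $x=\infty$, and all positive polynomial solutions to the bilinear equation. Each is a $(2+1)$-dimensional solution in a moving frame. An explicit quartic shows that this reduction of rational solutions fails in $(4+1)$-dimensions.

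\medskip
\noindent{\bf Key words:} Hirota bilinear form, Lump solution, KP equation, Pole dynamics
\end{abstract}

\section{Introduction}

Hirota's method turns the Kadomtsev-Petviashvili (KP) equation, and many other wave equations, into a bilinear equation for a function $f$ (Hirota 2004). Sums of exponentials then give solitons, and positive polynomials give nonsingular rational waves.

We call a solution a lump if it is a nonzero rational function of space and time, its denominator has no real zero, and at each time it tends to zero at spatial infinity. The basic example is
\begin{equation}\label{eq:lump}
u=2(\ln f)_{xx},\quad f=(x-t)^2+y^2+3,
\end{equation}
which solves the KPI equation $(u_t+6uu_x+u_{xxx})_x-u_{yy}=0$ (Manakov et al.\ 1977). In two space dimensions there are lumps with $f$ of arbitrarily high degree (Satsuma and Ablowitz 1979; Gorshkov et al.\ 1993; Chakravarty and Zowada 2022; Yang and Yang 2022). The rational solutions vanishing at $x=\infty$ are described by the Calogero-Moser system (Krichever 1978; Shiota 1994; Wilson 1998), and every real travelling wave with algebraic decay is rational (Liu et al.\ 2023).

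In higher dimensions, the closest earlier work is that of Ma and Zhou (2018). They gave necessary and sufficient conditions for a quadratic function to solve a Hirota equation. They deduced that a nondegenerate quadratic solution in three or more variables excludes all second-order terms (their Theorem 3.6), and that quadratic functions generate no lump of the KP equations in $N\ge3$ space dimensions (their Theorem 4.6). They also proposed looking for positive solutions of higher degree. Later work has produced many lump-type solutions, which fail to decay in some direction (see, e.g., Cheng et al.\ 2019), but we know of no nonexistence or classification theorem for these equations in arbitrary degree. Localization itself is not the obstacle, since the $(3+1)$-dimensional KPI equation has smooth localized solitary waves (de Bouard and Saut 1997).

In this paper, we treat polynomials of any degree. Theorem \ref{thm:general} extends the two obstructions above, for positive leading forms, to all degrees and all Hirota equations. Our main result, Theorem \ref{thm:nolump}, states that the KP equations with $N\ge3$ have no lump whatsoever. Theorem \ref{thm:class} and Corollary \ref{cor:positive} classify the solutions for $N=3$, and Example \ref{ex:quartic} marks the limits of these results. The idea is that decay forces a sheet of complex zeros of $f$ to be strictly curved at some point, whereas the equation forbids such curvature.

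\section{From Hirota bilinear equations to pole equations}

Throughout, $a\cdot b=\sum_i a_ib_i$ is the complex bilinear product. For $X=(X_1,\dots,X_M)^T$ and a real even polynomial $P$ with $P(0)=0$, we consider the Hirota bilinear equation
\begin{equation}\label{eq:hirota}
P(D)f\cdot f:=P(\partial_X-\partial_{X'})f(X)f(X')\big|_{X'=X}=0.
\end{equation}
Write the quadratic part of $P$ as $X^TGX$, with $G$ real symmetric, and set $L=\sum_{i,j}G_{ij}\partial_i\partial_j$. The leading form of a polynomial is its homogeneous part of highest total degree.

\begin{lemma}\label{lem:leading}
The leading form $F$ of a nonconstant polynomial solution to \eqref{eq:hirota} satisfies $L\ln F=0$.
\end{lemma}

\begin{proof}
Let $m=\deg f$. Hirota derivatives of order at least four have degree at most $2m-4$. So the part of \eqref{eq:hirota} of degree $2m-2$ is $2\sum G_{ij}(FF_{ij}-F_iF_j)=2F^2L\ln F$.
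\end{proof}

The generalized KP (gKP) equations in $(N+1)$-dimensions are
\begin{equation}\label{eq:kp}
(u_t+6uu_x+u_{xxx})_x+\sigma\Delta u=0,\quad \sigma=\mp1,
\end{equation}
where $\nabla$ and $\Delta$ act on $y=(y_1,\dots,y_n)$ and $n=N-1$. The sign $\sigma=-1$ gives gKPI, and $\sigma=1$ gives gKPII. Their bilinear form is
\begin{equation}\label{eq:bkp}
B(f):=\Bigl(D_x^4+D_xD_t+\sigma\sum_{i=1}^nD_{y_i}^2\Bigr)f\cdot f=0.
\end{equation}
Indeed, with $v=\ln f$ we have
\begin{equation}\label{eq:log}
B(f)/f^2=2(v_{xt}+v_{xxxx}+6v_{xx}^2+\sigma\Delta v),
\end{equation}
and the second $x$-derivative of \eqref{eq:log} is the left side of \eqref{eq:kp} for $u=2v_{xx}$.

The next lemma is the Painlev\'e expansion of Weiss et al.\ (1983). It is known that in $(3+1)$-dimensions its last compatibility condition is not automatic (see, e.g., Ruan et al.\ 1999; Meng et al.\ 2009). We derive the condition for every $N$, as its exact form matters below.

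\begin{lemma}\label{lem:painleve}
Let a meromorphic solution $u$ to \eqref{eq:kp} have a pole along a holomorphic graph $x=\psi(y,t)$. Put $\xi=x-\psi$ and $H=\nabla^2\psi$. Then at generic points of the graph, $u=-2\xi^{-2}+u_0+u_1\xi+\cdots$ with
\begin{equation}\label{eq:u01}
6u_0=\psi_t-\sigma\nabla\psi\cdot\nabla\psi,\quad 6u_1=-\sigma\Delta\psi,
\end{equation}
and at all points of the graph,
\begin{equation}\label{eq:sigma2}
(\tr H)^2=\tr H^2.
\end{equation}
\end{lemma}

\begin{proof}
Set $a=\psi_t-\sigma\nabla\psi\cdot\nabla\psi$, $b=\sigma\Delta\psi$ and $T=\partial_t-2\sigma\nabla\psi\cdot\nabla$. In the coordinates $(\xi,y,t)$, the equation \eqref{eq:kp} reads
\[
R_{\xi\xi}+(T-b)u_\xi+\sigma\Delta u=0,\quad R=u_{\xi\xi}+3u^2-au.
\]
For a pole of order $p$, the terms $u_{\xi\xi\xi\xi}$ and $3(u^2)_{\xi\xi}$ have poles of orders $p+4$ and $2p+2$, and all other terms have order at most $p+2$. Hence $p=2$. Expanding $u=\sum u_k\xi^k$ and $R=\sum R_k\xi^k$, we get
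\[
k(k-1)R_k+(k-1)(T-b)u_{k-1}+\sigma\Delta u_{k-2}=0.
\]
The cases $k=-4,-3,-2,-1$ give, in turn,
\[
u_{-2}=-2,\quad u_{-1}=0,\quad u_0=a/6,\quad u_1=-b/6.
\]
With these values,
\[
R_2=12u_4+3(-4u_4+2u_0u_2+u_1^2)-au_2=3u_1^2,
\]
so the case $k=2$ becomes $2b^2-Tb+\sigma\Delta a=0$. Differentiating the definition of $a$ gives $\sigma\Delta a=Tb-2\sigma^2\tr H^2$. This proves \eqref{eq:sigma2} at generic points, and hence everywhere by continuity.
\end{proof}

\begin{corollary}\label{cor:poles}
Let $u$ be a rational solution to \eqref{eq:kp}, and let $f$ be the product of the distinct irreducible factors of its reduced denominator that involve $x$. Then $u=2(\ln f)_{xx}+\pi$, where $\pi$ is polynomial in $x$. If $u$ vanishes at $x=\infty$, then $\pi=0$, and the roots $x=\psi_j(y,t)$ of $f$ satisfy, with $\psi_{jk}=\psi_j-\psi_k$,
\begin{align}
\psi_{j,t}-\sigma\nabla\psi_j\cdot\nabla\psi_j&=-12\sum_{k\ne j}\psi_{jk}^{-2},\label{eq:E1}\\
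\sigma\Delta\psi_j&=-24\sum_{k\ne j}\psi_{jk}^{-3}.\label{eq:E2}
\end{align}
\end{corollary}

\begin{proof}
By Lemma \ref{lem:painleve}, the partial fraction expansion of $u$ in $x$ is $\pi-2\sum_k(x-\psi_k)^{-2}$. When $\pi=0$, we expand this at $x=\psi_j$ and use \eqref{eq:u01}.
\end{proof}

\section{Positive polynomial solutions to bilinear equations}

\subsection{Complex zeros of functions without real zeros}

We first show that if the complex zeros of a function recede from real space at infinity, then one sheet of zeros has a point of strict curvature. The proof adapts the Alexandrov-Bakelman-Pucci argument, in the form known as Jensen's lemma (Crandall et al.\ 1992). The additional difficulty is that zeros may collide, and we handle it by averaging them.

\begin{lemma}\label{lem:touch}
Let $n\ge1$ and $t_0\in\R$, and let $f(x,y,t)$ be holomorphic in a neighborhood $\Omega$ of $\C\times\R^n\times\{t_0\}$. Suppose that
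\[
Z=\{(x,y)\in\C\times\R^n\mid f(x,y,t_0)=0\}
\]
is nonempty, contains no point with real $x$, and meets every strip $|\im x|\le C$ in a bounded set. Then there is a zero $(x_*,y_*,t_*)\in\Omega$ of $f$, with $y_*$ and $t_*$ real, near which the zero set of $f$ is a holomorphic graph $x=\psi(y,t)$ such that $\im\nabla^2\psi(y_*,t_*)$ is positive- or negative-definite.
\end{lemma}

\begin{proof}
Take $(x_0,y_0)\in Z$. Replacing $x$ by $-x$ if necessary, we assume $\im x_0>0$, and we put $C=\im x_0+3$. For large $R$, the set $Z$ misses the faces $\im x=0$, $|\re x|=R$ and $|y|=R$ of the box
\[
\mathcal B=\{(x,y)\in\C\times\R^n\mid 0\le\im x\le C,\ |\re x|\le R,\ |y|\le R\},
\]
and $(x_0,y_0)$ is interior to $\mathcal B$. For real $t$ near $t_0$, the function $f(\cdot,\cdot,t)$ still has no zero on these faces. By Hurwitz's theorem it has a zero in $\mathcal B$ with $\im x<C-2$.

For no real $y$ does $f(\cdot,y,t_0)$ vanish identically. By the Weierstrass preparation theorem, the zeros in $\mathcal B\times\{t_0\}$ are therefore covered by finitely many polydiscs, in each of which the zero set of $f$ is that of a Weierstrass polynomial in $x$ whose discriminant is not identically zero. The real zeros $(y,t)$ of these discriminants form a null set. By Fubini's theorem, we can fix a real $t_*$ near $t_0$ for which the slice $S\subset\R^n$ of this set is null. At every zero in $\mathcal B\times\{t_*\}$ with $y\notin S$, the zero set of $f$ is locally a holomorphic graph over $(y,t)$.

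Fix $0<\varepsilon<1/(2R^2)$. For $\eta\in\R^n$ with $|\eta|<1/(2R)$, let $(x_\eta,y_\eta)$ minimize
\[
\Phi_\eta=\im x-\varepsilon|y|^2-\eta\cdot y
\]
over the zeros of $f(\cdot,\cdot,t_*)$ in $\mathcal B$. The minimum is less than $C-1$, while $\Phi_\eta>C-1$ on the face $\im x=C$. Thus $(x_\eta,y_\eta)$ is interior to $\mathcal B$.

Choose a disc $\mathcal D\ni x_\eta$ and a ball $\mathcal U\ni y_\eta$, with rational centers and radii, such that $\overline{\mathcal D}\times \mathcal U\subset\mathcal B$, the point $x_\eta$ is the only zero of $f(\cdot,y_\eta,t_*)$ in $\overline{\mathcal D}$, and $f(\cdot,\cdot,t_*)$ has no zero on $\partial \mathcal D\times \mathcal U$. Let $\mu(y)$ be the arithmetic mean of the zeros of $f(\cdot,y,t_*)$ in $\mathcal D$, counted with multiplicity. By the residue theorem, $\mu$ is smooth on $\mathcal U$. Since $\Phi_\eta$ is affine in $x$ and $\mu(y_\eta)=x_\eta$, the function $\im\mu-\varepsilon|y|^2-\eta\cdot y$ has a minimum at $y_\eta$. Hence
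\begin{equation}\label{eq:contact}
\eta=\nabla\im\mu(y_\eta)-2\varepsilon y_\eta,\qquad \nabla^2\im\mu(y_\eta)\ge2\varepsilon I_n.
\end{equation}

There are only countably many pairs $(\mathcal D,\mathcal U)$, and each of the smooth maps $y\mapsto\nabla\im\mu(y)-2\varepsilon y$ sends $S\cap\mathcal U$ to a null set. By \eqref{eq:contact}, $y_\eta\notin S$ for almost every $\eta$. For such an $\eta$, the zero set is a graph $x=\psi(y,t)$ near $(x_\eta,y_\eta,t_*)$, and $\mu=\psi(\cdot,t_*)$ near $y_\eta$. The inequality in \eqref{eq:contact} gives the result.
\end{proof}

The following fact is a special case of the theory of hyperbolic polynomials (G{\aa}rding 1959).

\begin{lemma}\label{lem:matrix}
Let $H$ be a complex symmetric $n\times n$ matrix whose imaginary part is definite. Then $\det H\ne0$. If $n\ge2$, then also $(\tr H)^2\ne\tr H^2$.
\end{lemma}

\begin{proof}
We may assume $\im H>0$. If $Hv=\lambda v$ with $|v|=1$, then $\im\lambda=\bar v^T(\im H)v>0$. So all roots of $\chi(s)=\det(sI_n-H)$ lie in the open upper half-plane, and $\det H\ne0$. By the Gauss-Lucas theorem, the roots of $\chi^{(n-2)}$ lie there too. Therefore
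\[
0\ne\chi^{(n-2)}(0)=\tfrac12(n-2)!\,[(\tr H)^2-\tr H^2].\qedhere
\]
\end{proof}

\subsection{Solutions with positive leading forms}

A non-negative quadratic function has a nonsingular matrix exactly when its leading form is positive on $\R^M\setminus\{0\}$. It has a nonzero spatial minor, which is the lump criterion of Ma and Zhou (2018), exactly when its leading form is positive on the hyperplane $t=0$, away from the origin. Both conditions make sense in any degree.

\begin{theorem}\label{thm:general}
Let $F$ be the leading form of a nonconstant polynomial solution to \eqref{eq:hirota}.

(a) If $M\ge3$ and $F$ has no zero in $\R^M\setminus\{0\}$, then $G=0$.

(b) If $M\ge4$ and $F$ has no zero in $E\setminus\{0\}$ for some hyperplane $E\subset\R^M$ through the origin, then $\rank G\le2$.
\end{theorem}

\begin{proof}
We use only the identity $L\ln F=0$. If $\rank G=1$, then $L=\pm\partial_v^2$ for a real vector $v\ne0$. The polynomial $F$ is then constant along $v$, so $F(v)=0$. Thus it suffices to reach a contradiction from $\rho:=\rank G\ge2$ in (a), and from $\rho\ge3$ in (b).

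The operator $L$ differentiates only along $\range G$. We may therefore restrict $F$ to a real subspace containing $\range G$, of dimension $\max(\rho,3)$ in (a) and $\max(\rho,4)$ in (b). The hypotheses are preserved, and we can assume
\[
\dim\ker G\le1.
\]
Put $k=M$ in (a) and $k=M-1$ in (b). In (b), choose real linear coordinates in which $E=\{X_M=0\}$.

First, we find a curved sheet of zeros. Let $g$ be an irreducible complex factor of $F$. Apply Lemma \ref{lem:touch} with $n=k-2$ and $t_0=0$, to $g(x,y,1)$ in (a) and to $g(x,y,1,t)$ in (b). The set $Z$ is nonempty because $g(1,0,\dots,0)\ne0$, and it has no real point. An unbounded sequence in $Z$ with bounded $\im x$ would, after normalization, accumulate at a nonzero real zero of $g$, lying in $E$ in case (b). So the lemma applies. By Lemma \ref{lem:matrix} and homogeneity, $\{g=0\}$ contains a sheet
\[
\xi:=X_1-\psi(X_2,\dots,X_M)=0,
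\]
with $\psi$ homogeneous of degree one, on which the $M\times M$ Hessian $\mathcal H$ of $\xi$ has rank at least $k-2\ge1$. After moving to a generic point of the sheet, $F$ is a power of $\xi$ times a nonvanishing function.

Second, we use the equation. Let $\nu$ be the gradient of $\xi$. The function
\[
L\ln\xi=\xi^{-1}\tr(\mathcal HG)-\xi^{-2}\nu^TG\nu
\]
must be holomorphic, and $\nu$ and $\mathcal H$ do not depend on $X_1$. Hence
\begin{equation}\label{eq:eik}
\nu^TG\nu=0,\quad\tr(\mathcal HG)=0.
\end{equation}
This is a d'Alembert-eikonal system, and we recall the standard argument that it has a nilpotent Hessian (cf.\ Collins 1976; Zhao 2007). Differentiating the first equation once and twice gives $\mathcal HG\nu=0$ and $\delta\mathcal H=-\mathcal HG\mathcal H$, where $\delta$ is the derivative along $G\nu$. Thus $\delta\tr(\mathcal HG)^j=-j\tr(\mathcal HG)^{j+1}$. All these traces vanish by induction, and so $\mathcal HG$ is nilpotent.

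Third, we locate the sheet. At a point $X\ne0$ of it, put $W=\range\mathcal H$ and
\[
K=\{z\mid \mathcal Hz=0,\ \nu\cdot z=0\}=(W+\C\nu)^\perp .
\]
The first component is $1$ for $\nu$ and $0$ for all vectors of $W$. So $\nu\notin W$, and $\dim K\le M+1-k$. We have $X\in K$ by Euler's identity, and $G\nu\in K$ by the above. Since $\mathcal HG$ maps $W\ne0$ nilpotently into itself, there is a nonzero $w\in W$ with $\mathcal HGw=0$. As $\nu\cdot Gw=G\nu\cdot w=0$, also $Gw\in K$.

It follows that there is a vector $\eta$ with
\[
\eta\ne0,\quad \eta\cdot X=0,\quad G\eta\in\C X.
\]
In (a), $\dim K\le1$ and we take $\eta=\nu$. In (b), $\dim K\le2$ and we take a suitable combination of $\nu$ and $w$.

Suppose that $\dim\ker G=1$. Either $G\eta\ne0$, or $\eta$ spans $\ker G$. In both cases $X\in\range G$. The sheet then lies in a hyperplane, contradicting $\mathcal H\ne0$.

Suppose that $G$ is invertible. Then $X^TG^{-1}X=0$ on the sheet. This quadratic form is irreducible, so it is a constant multiple of $g$. But then $L\ln g=(2M-4)/(X^TG^{-1}X)$ has a pole along the sheet, and so does $L\ln F$. This is again a contradiction.
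\end{proof}

\begin{example}
Part (b) applies to the bilinear gKP equations with $N\ge3$, and to the equations with
\[
P(D)=D_x^3D_y+2D_yD_t-3D_xD_z,\qquad P(D)=D_x^3D_y+D_xD_t+D_yD_t-D_z^2,
\]
the first of which is the Jimbo-Miwa equation. None of them has a nonconstant polynomial solution whose leading form is positive in space, whatever the degree.

The rank bound in (b) is attained, since $f=x^2+y^2+z^2+1$ solves $(D_x^4-D_y^4+D_xD_t)f\cdot f=0$. The bounds on $M$ are needed as well. The function in \eqref{eq:lump} violates (b) for $M=3$, and in its moving frame it violates (a) for $M=2$.
\end{example}

\section{Applications to generalized KP equations}

\subsection{Nonexistence of lumps in $(N+1)$-dimensions}

The leading form of a localized solution need not be positive in space, because different variables may enter with different degrees. For the gKP equations we can dispense with it altogether. We allow complex-valued solutions, and we ask for decay at one time only.

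\begin{theorem}\label{thm:nolump}
Let $N\ge3$, $\sigma=\mp1$ and $t_0\in\R$. Let $u$ be a solution to \eqref{eq:kp} of one of the following types:

(a) $u$ is rational, and its denominator has no zero on $\R^N\times\{t_0\}$;

(b) $u=2(\ln f)_{xx}$, where $f$ has no zero on $\R^N\times\{t_0\}$ and
\begin{equation}\label{eq:exppoly}
f=\sum_{k=1}^r a_k(y,t)\,x^{m_k}e^{\lambda_kx},
\end{equation}
with integers $m_k\ge0$, constants $\lambda_k\in\C$, and functions $a_k$ analytic near $\R^{N-1}\times\{t_0\}$.

If $u(x,y,t_0)\to0$ as $|x|+|y|\to\infty$ in $\R^N$, then $u(x,y,t_0)\equiv0$. In particular, the gKPI and gKPII equations have no lump solution when $N\ge3$.
\end{theorem}

\begin{proof}
In case (a), write $u=2(\ln f)_{xx}+\pi$ as in Corollary \ref{cor:poles}. The polynomial $f$ has no zero on $\R^N\times\{t_0\}$, so $\pi$ is regular there. For each real $y$, the function $\pi(\cdot,y,t_0)$ is a polynomial that tends to zero, and so it vanishes. Thus in both cases $f$ has the form \eqref{eq:exppoly}, and $u=2(\ln f)_{xx}$ at $t=t_0$. Moreover, $u$ extends to a meromorphic solution on a connected neighborhood of $\C\times\R^n\times\{t_0\}$, with a pole along every graph $x=\psi(y,t)$ on which $f$ vanishes.

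Let $Z$ be as in Lemma \ref{lem:touch}. We claim that $Z$ meets every strip in a bounded set. Otherwise there are points $(x^{(l)},y^{(l)})\in Z$ tending to infinity with $\im x^{(l)}$ bounded. The functions
\[
g_l(s)=c_l\,f(s+\re x^{(l)},y^{(l)},t_0)
\]
lie in the finite-dimensional space spanned by $s^je^{\lambda_ks}$, $0\le j\le m_k$. Choose the constants $c_l$ so that the $g_l$ have norm one. A subsequence converges locally uniformly on $\C$ to some $g\not\equiv0$. For real $s$,
\[
2(g_lg_l''-g_l'^2)=u(s+\re x^{(l)},y^{(l)},t_0)\,g_l^2\to0 .
\]
Hence $gg''=g'^2$, and $g=ce^{\lambda s}$ has no zero. But $g_l$ vanishes at the points $i\im x^{(l)}$, which are bounded, so $g$ has a zero. This proves the claim.

If $Z$ were nonempty, Lemma \ref{lem:touch} would give a sheet of poles on which $H=\nabla^2\psi$ has definite imaginary part at some point. As $n=N-1\ge2$, Lemma \ref{lem:matrix} would give $(\tr H)^2\ne\tr H^2$ there, contrary to Lemma \ref{lem:painleve}.

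So $Z$ is empty. For each real $y$, the function $f(\cdot,y,t_0)$ is then entire, of exponential type and without zeros. By Hadamard's theorem it equals $ce^{\lambda x}$, and $u(\cdot,y,t_0)=0$.
\end{proof}

\begin{remark}
Type (b) covers every $f$ that is a polynomial in the coordinates and in exponential, trigonometric and hyperbolic functions of linear phases. The localized solitary waves of de Bouard and Saut (1997) in $(3+1)$-dimensions are therefore neither rational nor generated by such an $f$. This is opposite to the situation in $(2+1)$-dimensions (Liu et al.\ 2023), where the condition \eqref{eq:sigma2} is empty.
\end{remark}

\subsection{Rational solutions in $(3+1)$-dimensions}

Now let $N=3$, so that $y=(y_1,y_2)$. The condition \eqref{eq:sigma2} becomes
\begin{equation}\label{eq:MA}
\det\nabla^2\psi_j=0,
\end{equation}
which says that the poles form developable surfaces at each time. We will show that they are parallel cylinders. No reality, regularity or decay in $y$ is assumed.

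\begin{theorem}\label{thm:class}
Let $N=3$. A rational function $u$ vanishing at $x=\infty$ solves \eqref{eq:kp} if and only if
\begin{equation}\label{eq:frame}
u=U(X,Y,t),\quad X=x+q\cdot y-\sigma(q\cdot q)t,\quad Y=p\cdot y-2\sigma(p\cdot q)t,
\end{equation}
for constant vectors $p,q\in\C^2$, $p\ne0$, and a rational solution $U$ to
\begin{equation}\label{eq:planar}
(U_t+6UU_X+U_{XXX})_X+\sigma(p\cdot p)U_{YY}=0
\end{equation}
vanishing at $X=\infty$. If $u$ is real, then $p$ and $q$ can be taken real, with $|p|=1$ and $p\cdot q=0$.
\end{theorem}

When $p\cdot p\ne0$, the equation \eqref{eq:planar} is the $(2+1)$-dimensional KP equation. When $p\cdot p=0$, it integrates to the KdV equation, with $Y$ as a parameter.

\begin{proof}
The substitution \eqref{eq:frame} turns \eqref{eq:kp} into \eqref{eq:planar}. So it is enough to prove that every solution $u\ne0$ is invariant under a constant spatial translation.

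Let $f$ and $\psi_j$ be as in Corollary \ref{cor:poles}. Over the algebraic closure of $\C(t)$, write $f=g_1\cdots g_r$ with $g_i$ irreducible in $(x,y)$. These factors are pairwise non-proportional, and all involve $x$. By the Bertini-Noether theorem (Fried and Jarden 2008, Section 9.4), absolute irreducibility survives specialization for all but finitely many $t$. So there is a disc $\mathcal T$ of values of $t$ on which the coefficients of the $g_i$ are holomorphic, and on which the $g_i$ remain irreducible and non-proportional and keep their degrees in $x$. In Steps 1--4 we fix $t\in\mathcal T$.

\medskip
\noindent\emph{Step 1. The leading form $F(x,y)$ of $f(\cdot,\cdot,t)$ is a product of linear forms.}

Factors independent of $x$ are binary forms, and they split. Near a generic zero of any other irreducible factor, $F$ equals $(x-\phi(y))^l$ times a nonvanishing function, where $\phi$ is homogeneous of degree one. As $\varepsilon\to0^+$, we have $\varepsilon^{\deg F}f(x/\varepsilon,y/\varepsilon,t)\to F$. Hence, locally in $y$, exactly $l$ of the rescaled roots $\varepsilon\psi_j(y/\varepsilon,t)$, say those with $j\in J$, tend to $\phi$. The others stay a fixed distance away from these.

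The sum $s_\varepsilon(y)$ of the $l$ roots is holomorphic and tends locally uniformly to $l\phi$. When \eqref{eq:E2} is summed over $J$, the terms with $j,k\in J$ cancel. Thus
\[
\sigma\Delta s_\varepsilon=-24\,\varepsilon^{-1}\sum_{j\in J,\ k\notin J}\psi_{jk}(y/\varepsilon,t)^{-3}=O(\varepsilon^2),
\]
and so $\Delta\phi=0$. The symmetric $2\times2$ matrix $\nabla^2\phi$ is traceless, and it annihilates $y$ by homogeneity. It therefore vanishes wherever $y\cdot y\ne0$, and $\phi$ is linear.

\medskip
\noindent\emph{Step 2. Each surface $g_i=0$ is a cylinder, that is, $\partial_dg_i=0$ for some $d\in\C^3\setminus\{0\}$.}

Let $\psi$ be a local root of $g_i$. If $\nabla^2\psi\equiv0$, the surface is a plane. Otherwise, by \eqref{eq:MA}, $\nabla^2\psi$ has rank one near a generic point. There $\nabla\psi=\gamma(s)$ for a submersion $s(y)$ and a curve $\gamma$ with $\gamma'\ne0$. The differential of $\psi-\gamma\cdot y$ is $-(\gamma'\cdot y)\,ds$. So $\psi-\gamma\cdot y$ is a function $\beta(s)$, and $\gamma'\cdot y+\beta'=0$.

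The surface is thus ruled by the lines
\[
x=\gamma(s)\cdot y+\beta(s),\quad \gamma'(s)\cdot y+\beta'(s)=0 .
\]
Their directions $d(s)$ satisfy $\omega\cdot d=\omega'\cdot d=0$, where $\omega=(1,-\gamma)$. Hence also $\omega\cdot d'=0$.

Since $f$ vanishes on these lines, $F(d(s))=0$. By Step 1, $\ell\cdot d(s)\equiv0$ for a constant vector $\ell\ne0$. If $d$ and $d'$ were independent on an open set, then $\omega$ would be proportional to $\ell$ there, contrary to $\gamma'\ne0$. So the direction $d$ is constant. Then $\partial_dg_i$ vanishes on an open part of the irreducible surface $g_i=0$. Having lower degree than $g_i$, it is zero.

\medskip
\noindent\emph{Step 3. At a point where two or more of the $g_i$ vanish, one of those satisfies $\partial_xg_i=0$.}

Suppose not. By the implicit function theorem, the roots passing through the point $(x_0,y_0,t)$ are holomorphic in $(y,t)$. Call them $\psi_j$, $j\in J$, where $|J|\ge2$. The other roots stay away from $x_0$. By \eqref{eq:E1} and \eqref{eq:E2}, for each $j\in J$ the sums
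\[
\sum_{k\in J\setminus\{j\}}\psi_{jk}^{-2},\qquad \sum_{k\in J\setminus\{j\}}\psi_{jk}^{-3}
\]
remain bounded along a sequence of generic points $y\to y_0$.

After passing to a subsequence and relabelling, $\varepsilon=|\psi_{12}|\to0$ is the least distance between these roots, and each $(\psi_j-\psi_1)/\varepsilon$ converges in $\C\cup\{\infty\}$. The finite limits $c_1,\dots,c_l$ are distinct, with $l\ge2$. Multiplying the two sums by $\varepsilon^2$ and $\varepsilon^3$, we obtain
\[
\sum_{k\ne j}(c_j-c_k)^{-2}=\sum_{k\ne j}(c_j-c_k)^{-3}=0,\quad 1\le j\le l.
\]
We now argue as for the locus of Airault et al.\ (1977). For $h(s)=\sum_j(s-c_j)^{-2}$, these identities say that $h''-6h^2$ has no pole. It vanishes at infinity, so it is zero. Its coefficient of $s^{-4}$ at infinity is $6l-6l^2\ne0$, a contradiction.

\medskip
\noindent\emph{Step 4. All the cylinders have a common direction.}

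By Step 2, the set $\{g_i=\partial_xg_i=0\}$ is a finite union of lines, and it is empty if $g_i$ has degree one. By Step 3, all pairwise intersections of the surfaces lie in a finite union $\Lambda$ of lines. If all the surfaces are planes, then they are disjoint, and hence parallel.

Otherwise, let $g_1=0$ be a nonplanar cylinder with direction $d$, and suppose $\partial_dg_2\ne0$. The direction of $g_2=0$ is then independent of $d$. In suitable linear coordinates we have $g_1=g_1(z_1,z_2)$ and $g_2=g_2(z_1,z_3)$, where $g_2$ involves $z_3$. The irreducible plane curve $\Gamma=\{g_1=0\}$ is not a line, so $z_1$ is nonconstant on it. Therefore all but finitely many points of $\Gamma$ lift to points of $\{g_1=g_2=0\}\subset\Lambda$. But the projection of $\Lambda$ is a finite union of lines and points, and it meets $\Gamma$ in a finite set. This contradiction shows that $\partial_dg_i=0$ for all $i$.

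\medskip
\noindent\emph{Step 5. The direction can be chosen independent of time.}

By Step 4, $u_x,u_{y_1},u_{y_2}$ are linearly dependent for each $t\in\mathcal T$. After clearing denominators, this says that the $3\times3$ minors of a matrix over $\C[t]$ vanish on $\mathcal T$, and hence identically. So there is a nonzero polynomial vector $d(t)=(d_0(t),e(t))$ with $d_0u_x+e\cdot\nabla u=0$. Choose one of least degree.

Since $u=-2\sum_j(x-\psi_j)^{-2}$, this relation is equivalent to
\begin{equation}\label{eq:inv}
e(t)\cdot\nabla\psi_j=d_0(t)\quad\text{for all }j.
\end{equation}
Thus $e\cdot\nabla$ annihilates every $\psi_{jk}$ and every $\nabla\psi_j$. Applying it to \eqref{eq:E1} gives $e\cdot\nabla\psi_{j,t}=0$. Differentiating \eqref{eq:inv} in $t$, we see that $d'(t)$ satisfies \eqref{eq:inv} too. By minimality, $d'=0$.

Finally, $e\ne0$ because $u_x\ne0$. Choose $p\ne0$ and $q$ with $p\cdot e=0$ and $q\cdot e=-d_0$. Then $u$ has the form \eqref{eq:frame}. If $u$ is real, we replace $d$ by a nonzero real or imaginary part, and take $q$ parallel to $e$ and $p$ a real unit vector.
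\end{proof}

We now recall the planar classification (Krichever 1978; Shiota 1994; Wilson 1998), in our normalization. The rational solutions to \eqref{eq:planar} with $p\cdot p=1$ that vanish at $X=\infty$ are exactly $U=2(\ln\tau)_{XX}$, where $\tau=1$ or
\begin{equation}\label{eq:tau}
\tau=\det(XI_m-A_0-YA_1-\sigma tA_1^2),\quad \rank\bigl([A_0,A_1]+\sqrt{12\sigma}\,I_m\bigr)=1,
\end{equation}
with $A_0,A_1\in\C^{m\times m}$. This leads to a necessary and sufficient condition in every degree.

\begin{corollary}\label{cor:positive}
Let $N=3$. A positive polynomial $f$ solves the bilinear equation \eqref{eq:bkp} if and only if
\[
f=a(t)\,\tau\bigl(x+q\cdot y-\sigma|q|^2t,\ p\cdot y,\ t\bigr),
\]
where $a$ is a positive polynomial, $p,q\in\R^2$ satisfy $|p|=1$ and $p\cdot q=0$, and $\tau$ is either $1$ or a determinant \eqref{eq:tau} that is positive on $\R^3$.
\end{corollary}

\begin{proof}
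Regard $\tau$ as a function of $(x,y,t)$. It is monic in $x$, so $B(\tau)/\tau^2$ vanishes at $x=\infty$ by \eqref{eq:log}. The second $x$-derivative of $B(\tau)/\tau^2$ is zero, and so $B(\tau)=0$. For any $a(y,t)\not\equiv0$, the formula \eqref{eq:log} then gives
\[
B(a\tau)/(a\tau)^2=2\sigma\Delta\ln a.
\]
This proves sufficiency.

Conversely, Theorem \ref{thm:class} applied to $u=2(\ln f)_{xx}$ shows that $f=a(y,t)\tau$, where $a$ is the leading coefficient of $f$ in $x$. Both factors are real polynomials without real zeros, and $\tau$ is monic, so both are positive. For each real $t$, the function $\ln a$ is harmonic on $\R^2$ and bounded above by a multiple of $\ln(2+|y|)$. It is therefore constant in $y$.
\end{proof}

\subsection{A quartic solution in $(4+1)$-dimensions}

\begin{example}\label{ex:quartic}
Take $N=4$ and $\sigma=-1$, and let
\[
f=x^4+12|y|^2,\quad y\in\R^3.
\]
Then $D_xD_tf\cdot f=0$, and
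\begin{align*}
\tfrac12D_x^4f\cdot f&=ff_{xxxx}-4f_xf_{xxx}+3f_{xx}^2=24f+48x^4,\\
\tfrac12\sum_{i=1}^3D_{y_i}^2f\cdot f&=f\Delta f-|\nabla f|^2=72f-576|y|^2=24f+48x^4 .
\end{align*}
So $f$ solves \eqref{eq:bkp}, and
\[
u=\frac{8x^2(36|y|^2-x^4)}{(x^4+12|y|^2)^2}
\]
is a stationary rational solution to the $(4+1)$-dimensional gKPI equation. It satisfies $|u|\le24f^{-1/2}$, so it decays in all four spatial directions. Its only singular point in $\R^4$ is the origin, and hence it is invariant under no spatial translation.

Thus Theorem \ref{thm:class} does not extend to $N=4$, and the regularity assumption in Theorem \ref{thm:nolump} cannot be dropped even at one point of space. The poles are $x=c|y|^{1/2}$ with $c^4=-12$. The Hessian of $|y|^{1/2}$ has eigenvalues proportional to $-1$ (once) and $2$ ($n-1$ times), and for $n\ge2$ these satisfy \eqref{eq:sigma2} exactly when $n=3$.
\end{example}

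\section{Concluding remarks}

We have studied polynomial solutions of arbitrary degree to Hirota bilinear equations through their complex zeros. The KP equations in three or more space dimensions have no lumps, so raising the degree, or adding exponential terms, cannot overcome the obstruction that Ma and Zhou found for quadratic functions. In $(3+1)$-dimensions, every real rational solution vanishing at $x=\infty$ is a planar KP solution after a rotation and a Galilean transformation. This accounts for all lump-type solutions generated by polynomials in that case.

Two questions remain open. For $N\ge4$, we do not know whether every \emph{nonsingular} real rational solution vanishing at $x=\infty$ is planar. By Example \ref{ex:quartic}, a proof would have to use regularity. For general Hirota equations, Theorem \ref{thm:general} assumes that the leading form has no real zeros in space. Removing this assumption by our method would require an analogue of the constraint \eqref{eq:sigma2}. The generalized BKP equations are a natural next case.

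\section*{References}
\small
\begin{list}{}{\setlength{\leftmargin}{1.5em}\setlength{\itemindent}{-1.5em}\setlength{\itemsep}{0pt}}
\item Airault H, McKean HP, Moser J (1977) Rational and elliptic solutions of the Korteweg-de Vries equation and a related many-body problem. Comm Pure Appl Math 30:95--148.
\item Chakravarty S, Zowada M (2022) Classification of KPI lumps. arXiv:2204.07872.
\item Cheng XP, Ma WX, Yang YQ (2019) Lump-type solutions of a generalized Kadomtsev-Petviashvili equation in (3+1)-dimensions. Chin Phys B 28:100203.
\item Collins CB (1976) Complex potential equations I. Math Proc Cambridge Philos Soc 80:165--187.
\item Crandall MG, Ishii H, Lions PL (1992) User's guide to viscosity solutions of second order partial differential equations. Bull Amer Math Soc 27:1--67.
\item de Bouard A, Saut JC (1997) Solitary waves of generalized Kadomtsev-Petviashvili equations. Ann Inst H Poincar\'e Anal Non Lin\'eaire 14:211--236.
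\item Fried MD, Jarden M (2008) Field Arithmetic, 3rd edn. Springer, Berlin.
\item G{\aa}rding L (1959) An inequality for hyperbolic polynomials. J Math Mech 8:957--965.
\item Gorshkov KA, Pelinovsky DE, Stepanyants YuA (1993) Normal and anomalous scattering, formation and decay of bound states of two-dimensional solitons described by the Kadomtsev-Petviashvili equation. JETP 77:237--245.
\item Hirota R (2004) The Direct Method in Soliton Theory. Cambridge University Press, Cambridge.
\item Krichever IM (1978) Rational solutions of the Kadomtsev-Petviashvili equation and integrable systems of $N$ particles on a line. Funct Anal Appl 12:59--61.
\item Liu Y, Wei JC, Yang W (2023) Uniqueness of lump solution to the KP-I equation. arXiv:2309.01048.
\item Ma WX, Zhou Y (2018) Lump solutions to nonlinear partial differential equations via Hirota bilinear forms. J Differential Equations 264:2633--2659. Theorem numbers refer to arXiv:1607.06983.
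\item Manakov SV, Zakharov VE, Bordag LA, Its AR, Matveev VB (1977) Two-dimensional solitons of the Kadomtsev-Petviashvili equation and their interaction. Phys Lett A 63:205--206.
\item Meng XH, Tian B, Feng Q, Yao ZZ, Gao YT (2009) Painlev\'e analysis and determinant solutions of a (3+1)-dimensional variable-coefficient Kadomtsev-Petviashvili equation in Wronskian and Grammian form. Commun Theor Phys 51:1062.
\item Ruan HY, Lou SY, Chen YX (1999) Conformal invariant expansion and high dimensional Painlev\'e integrable models. J Phys A 32:2719.
\item Satsuma J, Ablowitz MJ (1979) Two-dimensional lumps in nonlinear dispersive systems. J Math Phys 20:1496--1503.
\item Shiota T (1994) Calogero-Moser hierarchy and KP hierarchy. J Math Phys 35:5844--5849.
\item Weiss J, Tabor M, Carnevale G (1983) The Painlev\'e property for partial differential equations. J Math Phys 24:522--526.
\item Wilson G (1998) Collisions of Calogero-Moser particles and an adelic Grassmannian. Invent Math 133:1--41.
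\item Yang B, Yang J (2022) Pattern transformation in higher-order lumps of the Kadomtsev-Petviashvili I equation. J Nonlinear Sci 32:52.
\item Zhao W (2007) Hessian nilpotent polynomials and the Jacobian conjecture. Trans Amer Math Soc 359:249--274.
\end{list}

\end{document}
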